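\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{geometry}

\def\k{\mathbf{k}}
\def\d{\mathbf{d}}
\def\e{\mathbf{e}}
\def\f{\mathbf{f}}
\def\ba{\mathbf{a}}
\def\H{\mathbf{H}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\para}[2]{\vspace{.15in}\noindent\textbf{#1} \textit{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title{Counting cuspidals for quivers by rotating tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Deng--Xiao and Bozec--Schiffmann that, for any quiver and any dimension vector, the dimension of the space of cuspidal functions over $\mathbb{F}_q$ is a polynomial in $q$ independent of the orientation. Borcherds algebras, their quantizations and their character formula are replaced by the determinant of one cyclic rotation. The proof also gives a closed formula for the absolutely cuspidal polynomials of every quiver, and hence their integrality.
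\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\noindent
\textbf{1.1.} Let $Q=(I,\Omega)$ be a quiver, with loops and oriented cycles allowed, and let $\H_{Q/\k}=\bigoplus_{\d\in\N^I}\H_{Q/\k}[\d]$ be its Hall algebra over a finite field $\k$. An element $x$ is \textit{cuspidal} if $\Delta(x)=x\otimes 1+1\otimes x$. We write $\H^{cusp}_{Q/\k}[\d]$ for the space of cuspidal elements of dimension vector $\d$. The purpose of this note is to give a short proof of the following result of Bozec and Schiffmann \cite[Theorem 1.1]{BS}, first obtained by Deng and Xiao \cite{DX} for quivers without oriented cycles.

\begin{theorem}\label{T:main}
For every quiver $Q$ and every $\d\in\N^I$ there is a polynomial $C_{Q,\d}\in\Q[t]$, independent of the orientation of $Q$, such that
$$\dim \H^{cusp}_{Q/\k}[\d]=C_{Q,\d}(|\k|)$$
for all finite fields $\k$.
\end{theorem}

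Only the full subquiver on the support of $\d$ matters here, so we take $Q$ finite throughout.

The idea is as follows. We grade the Hall algebra by the number of occurrences of each cuspidal generator, and call $h$ the resulting character. Everything reduces to showing that certain coefficients of $h^{-1}$ vanish. Modulo a large prime $n$, such a coefficient agrees with the corresponding coefficient of $h^{n-1}$, which is the dimension of a quotient $V$ of the $n$th tensor power of the Hall algebra. Rotating the tensor factors gives an operator on $V$ whose $n$th power is a fixed nonzero power of $|\k|^{1/2}$. Taking determinants shows that $n$ divides $\dim V$. The coefficient is therefore divisible by all large primes, so it is zero.

\vspace{.1in}

The proof also computes $C_{Q,\d}$. By a classical orbit count of Kac and Hua, which we reproduce in the appendix, there is a series $H_Q(t,z)\in\Z[t][[z_i]]_{i\in I}$, independent of the orientation, such that $H_Q(|\k|,z)=\sum_\d\dim\H_{Q/\k}[\d]\,z^\d$ for all $\k$. Define $M_{Q,\d}\in\Z[t]$ by
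\begin{equation}\label{E:defM}
\frac{1}{H_Q(t,z)}=\sum_{\d}M_{Q,\d}(t)z^{\d}.
\end{equation}
Let $\Pi_0=\{\epsilon_i\;|\;i\in I\}$ be the standard basis of $\Z^I$, let $g_i$ be the number of loops at $i$, and let $(\,,\,)$ be the symmetrized Euler form. Call $\d\in\N^I$ \textit{antidominant} if $\d\neq0$ and $(\d,\epsilon_i)\leq 0$ for all $i$. The antidominant vectors with connected support form Kac's fundamental set $\mathcal{F}$; they satisfy $(\d,\d)\le0$.

\begin{theorem}\label{T:formula}
Let $Q$ be any quiver.
\begin{enumerate}
\item[i)] We have $C_{Q,\epsilon_i}=t^{g_i}$, and $C_{Q,\d}=0$ if $\d\notin\Pi_0\cup\mathcal{F}$.
\item[ii)] If $\d\in\mathcal{F}$ and $(\d,\d)<0$, then $C_{Q,\d}=-M_{Q,\d}$.
\item[iii)] If $\delta\in\mathcal{F}$ is indivisible and $(\delta,\delta)=0$, then
$$\prod_{l\geq1}(1-u^l)^{C_{Q,l\delta}(t)}=\sum_{l\geq0}M_{Q,l\delta}(t)u^l.$$
\end{enumerate}
\end{theorem}

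The \textit{absolutely cuspidal} polynomials $C^{abs}_{Q,\d}\in\Q[t]$ of \cite{BS} are equal to $C_{Q,\d}$ when $(\d,\d)\neq0$. On the multiples of an indivisible $\delta$ with $(\delta,\delta)=0$ they are defined, in the notation of \textbf{1.4}, by
\begin{equation}\label{E:defabs}
\textup{Exp}_{t,u}\Big(\sum_{l\geq1}C^{abs}_{Q,l\delta}(t)u^l\Big)=\textup{Exp}_{u}\Big(\sum_{l\geq1}C_{Q,l\delta}(t)u^l\Big).
\end{equation}
From Theorem~\ref{T:formula} we recover the integrality theorem \cite[Theorem 1.4]{BS}.

\begin{corollary}\label{C:int}
For all $Q$ and $\d$, the polynomial $C^{abs}_{Q,\d}$ has integer coefficients.
\end{corollary}

\para{1.2.}{Examples.} Put $q=|\k|$. By the Krull--Schmidt theorem, $1/H_Q(q,z)=\prod_X(1-z^{\dim X})$, where $X$ runs over the isomorphism classes of indecomposables. In case ii) of Theorem~\ref{T:formula}, the number $C_{Q,\d}(q)$ thus counts the sets of such classes of total dimension $\d$, with sign $+$ for sets of odd size and $-$ for sets of even size.
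\begin{enumerate}
\item[i)] For the $3$-Kronecker quiver and $\d=(1,1)$ there are $q^2+q+1$ sets of size one, and one set of size two, made of the two simples. Hence $C_{Q,\d}=t^2+t$.
\item[ii)] For the Jordan quiver, $1/H_Q=\prod_{l\ge1}(1-tz^l)$. Hence $C^{abs}_{Q,l}=t$ for all $l\geq1$.
\item[iii)] If $(\epsilon_i,\epsilon_{i'})<0$ for all $i,i'$, then case ii) applies to every $\d\neq0$, and $1-\sum_{\d>0}C_{Q,\d}z^\d=1/H_Q$. Since $H_Q=\textup{Exp}_{t,z}(\sum_{\d>0}A_{Q,\d}(t)z^\d)$, where the $A_{Q,\d}$ are the Kac polynomials \cite{Hua}, this is the formula of \cite[Theorem 1.6]{BS} for totally negative quivers.
\end{enumerate}

\para{1.3.}{Relation to earlier work.} The proof of Theorem~\ref{T:main} in \cite{BS}, which is close to that of \cite{DX}, starts from Green's theorem and the orbit count. It then uses two substantial results. One is the theorem of Sevenhant and Van den Bergh \cite{SVdB}, which identifies $\H_{Q/\k}$ with half of a quantized Borcherds algebra. The other is Borcherds' denominator formula \cite{Bor}, together with its validity for the quantized algebra at the parameter $|\k|^{1/2}$ \cite{Kang,SVdB}. We know of no earlier proof that avoids this theory. Later work describes the cuspidal functions in isotropic dimensions \cite{Hen,DL}, and proves that $C^{abs}_{Q,\d}$ has nonnegative coefficients \cite{DHS}. The latter proof builds on the Lie-theoretic description of these polynomials in \cite{BS}.

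We keep Green's theorem and the orbit count, and replace the other two results by Section~3. No Serre relations, Drinfeld double, Casimir operator, highest weight modules or Weyl group are needed.

Several ingredients are borrowed. Section~\textbf{2.2} is essentially the elementary first step of \cite{SVdB}, and Theorem~\ref{T:formula}~i) is known from that work. The statement of Proposition~\ref{P:vanish} is the constraint on the denominator that is classically derived from the Casimir operator. The sign argument in \textbf{4.1} comes from the proof of Borcherds' formula (see \cite{Bor} and \cite[\S 11.13]{KacBook}), and Theorem~\ref{T:formula} could also be extracted from that formula. What we believe to be new is the proof of Proposition~\ref{P:vanish}, and the observation that it is all that Theorem~\ref{T:main} requires. This proof has relatives in other settings. Cyclic rotations of tensor coinvariants occur in \cite[Chapter 28]{Lus}, and twisted cyclic operators for braided Hopf algebras in \cite{KP}. Rotations of prime order, through Frobenius--Schur indicators, give Cauchy's theorem for semisimple Hopf algebras \cite{KSZ}. Constraining a twist by taking determinants is the method of Vafa's theorem, see \cite{Eti}.

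\para{1.4.}{Notation.} Vectors are ordered coordinatewise. Powers of a series with constant term $1$ are defined by the binomial series. For $f_l\in\Q[t]$ and $b_{s,l}\in\Q$ we put
$$\textup{Exp}_u\Big(\sum_{l\ge1} f_lu^l\Big)=\prod_{l}(1-u^l)^{-f_l},\qquad
\textup{Exp}_{t,u}\Big(\sum_{s,\,l\ge1} b_{s,l}t^su^l\Big)=\prod_{s,l}(1-t^su^l)^{-b_{s,l}},$$
and likewise with $z^\d$ in place of $u^l$. These operations play no role in the proof of Theorem~\ref{T:main}.

\vspace{.1in}

\section{Hall algebras and words in cuspidal functions}

\noindent
\textbf{2.1.} \textit{Green's theorem.} Fix $\k$, and set $q=|\k|$, $v=\sqrt q>1$ and $K=\Q(v)\subset\mathbb{R}$. The Euler form and its symmetrization are
$$\langle\d,\e\rangle=\sum_{i\in I}d_ie_i-\sum_{(i\to i')\in\Omega}d_ie_{i'},\qquad(\d,\e)=\langle\d,\e\rangle+\langle\e,\d\rangle.$$
The latter depends neither on $\k$ nor on the orientation. Let $\H[\d]$ be the space of $K$-valued functions on the finite set of isomorphism classes of representations of $Q$ over $\k$ of dimension $\d$. We write $|f|=\d$ for $f\in\H[\d]$. The space $\H=\bigoplus_\d\H[\d]$ carries the operations
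$$(fg)(X)=\sum_{Y\subseteq X}v^{\langle X/Y,Y\rangle}f(X/Y)g(Y),\qquad
\Delta(f)(X,Y)=\frac{v^{-\langle X,Y\rangle}}{|\mathrm{Ext}^1(X,Y)|}\sum_{\xi\in \mathrm{Ext}^1(X,Y)}f(E_\xi),$$
where $E_\xi$ is the middle term of $\xi$. It also carries the positive definite scalar product
$$\{f,g\}=\sum_X \frac{f(X)g(X)}{|\mathrm{Aut}(X)|}.$$
We use the following basic facts, due to Ringel and Green (\cite{Green}, see also \cite[Lecture 1]{Sch}).
\begin{enumerate}
\item[(H1)] $\H$ is a graded associative algebra with $\H[0]=K\cdot1$. The map $\Delta$ is a morphism of algebras when $\H\otimes\H$ has the product $(f\otimes g)(f'\otimes g')=v^{(|g|,|f'|)}ff'\otimes gg'$.
\item[(H2)] $\{fg,w\}=\{f\otimes g,\Delta(w)\}$ for all $f,g,w\in\H$.
\end{enumerate}
By the definition of $\Delta$, for $\d\neq0$ and $f\in\H[\d]$ we have
\begin{equation}\label{E:counit}
\Delta(f)-f\otimes1-1\otimes f\in\bigoplus_{0<\e<\d}\H[\e]\otimes\H[\d-\e].
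\end{equation}
The complex Hall algebra $\H_{Q/\k}$ is $\H\otimes_K\mathbb{C}$. Cuspidality is a linear condition defined over $K$, so the cuspidal subspace $\H^{cusp}[\d]$ of $\H[\d]$ has dimension $c_\d:=\dim\H^{cusp}_{Q/\k}[\d]$ over $K$. Note that $c_0=0$. By (\ref{E:counit}) all of $\H[\epsilon_i]$ is cuspidal, so $c_{\epsilon_i}=q^{g_i}$.

\para{2.2.}{Words.} Choose an orthogonal basis of each $\H^{cusp}[\d]$. Let $(x_j)_{j\in J}$ be the union of these bases, and put $\ba_j=|x_j|$. Set $\Lambda=\bigoplus_{j\in J}\N\alpha_j$, and let $\pi:\Lambda\to\N^I$ be the additive map $\alpha_j\mapsto\ba_j$. Its fibers are finite. A \textit{word} of \textit{content} $\beta=\sum_j\beta_j\alpha_j$ is a product $x_{j_1}\cdots x_{j_r}$ with $\alpha_{j_1}+\dots+\alpha_{j_r}=\beta$. Let $\H_\beta\subseteq\H[\pi(\beta)]$ be the span of these words.

\begin{lemma}\label{L:words}
The following hold.
\begin{enumerate}
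\item[i)] Every word is nonzero, and $\H=\bigoplus_{\beta\in\Lambda}\H_\beta$.
\item[ii)] If $j\neq k$ then $(\ba_j,\ba_k)\leq0$, and in case of equality $x_jx_k=x_kx_j$.
\item[iii)] If $c_\d\neq0$ then $\d$ lies in $\Pi_0$ or is antidominant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\d\neq0$. By (H2) and (\ref{E:counit}), $\H^{cusp}[\d]$ is the orthogonal complement in $\H[\d]$ of $\sum_{0<\e<\d}\H[\e]\H[\d-\e]$. By induction on $\d$, the words span $\H$. It also follows that $x_j$ is orthogonal to every word other than the one-letter word $x_j$. So (H2) and the expansion of $\Delta(x_{k_1}\cdots x_{k_r})=\prod_s(x_{k_s}\otimes1+1\otimes x_{k_s})$ give, for all $w\in\H$,
\begin{equation}\label{E:pairing}
\{x_jw,\,x_{k_1}\cdots x_{k_r}\}=\{x_j,x_j\}\sum_{s:\,k_s=j}v^{(\ba_j,\,\ba_{k_1}+\dots+\ba_{k_{s-1}})}\{w,\,x_{k_1}\cdots\widehat{x_{k_s}}\cdots x_{k_r}\}.
\end{equation}
By induction on the length, the scalar product of two words is positive if they have the same content, and zero otherwise. This proves i). For $j\neq k$, formula (\ref{E:pairing}) gives
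$$\|x_jx_k-x_kx_j\|^2=2\big(1-v^{(\ba_j,\ba_k)}\big)\|x_j\|^2\|x_k\|^2,$$
which proves ii) because $v>1$. Every $\epsilon_i$ occurs among the $\ba_k$, so iii) follows from ii).
\end{proof}

We work in the ring of all formal sums $\sum_{\beta\in\Lambda}n_\beta y^\beta$ with $n_\beta\in\Z$, and write $y_j=y^{\alpha_j}$. Define a series $h$ and integers $m_\beta$ by
$$h=\sum_\beta\dim(\H_\beta)\,y^\beta,\qquad h^{-1}=\sum_\beta m_\beta\,y^\beta.$$
The substitution $y^\beta\mapsto z^{\pi(\beta)}$ sends $h$ to $H_Q(q,z)$. Therefore
\begin{equation}\label{E:sum}
M_{Q,\d}(q)=\sum_{\pi(\beta)=\d}m_\beta.
\end{equation}

\vspace{.1in}

\section{The rotation argument}

\noindent
\textbf{3.1.} \textit{Coinvariants.} Let $U,W$ be $\Lambda$-graded left $\H$-modules; they are also $\N^I$-graded through $\pi$. The twisted algebra $\H\otimes\H$ acts on $U\otimes W$ by $(f\otimes g)(u\otimes w)=v^{(|g|,|u|)}fu\otimes gw$. By (H1), $U\otimes W$ becomes a $\Lambda$-graded $\H$-module, in which
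\begin{equation}\label{E:action}
x_j\cdot(u\otimes w)=x_ju\otimes w+v^{(\ba_j,|u|)}\,u\otimes x_jw.
\end{equation}
Since the $x_j$ generate $\H$, this formula shows that the tensor product of modules is associative. In particular $\H^{\otimes n}$ is an $\H$-module, which we may view as $\H\otimes\H^{\otimes(n-1)}$ or as $\H^{\otimes(n-1)}\otimes\H$. The space of \textit{coinvariants} of $W$ is $\overline W=W/\sum_jx_jW$.

\begin{lemma}\label{L:coinv}
For $n\geq1$, the $\Lambda$-graded space $\overline{\H^{\otimes n}}$ has character $h^{n-1}$.
\end{lemma}

\begin{proof}
The case $n=1$ says that $\H/\sum_jx_j\H=K$, which holds by Lemma~\ref{L:words}~i). For $n\geq 2$ put $W=\H^{\otimes(n-1)}$, and consider the $\Lambda$-graded linear map
$$\phi:\H\otimes W\to\H\otimes W,\qquad f\otimes w\mapsto f\cdot(1\otimes w).$$
By (\ref{E:counit}), $\phi(f\otimes w)-f\otimes w$ lies in $\bigoplus_{\e<|f|}\H[\e]\otimes W$. So $\phi$ is unitriangular, hence bijective. As $\phi(x_jf\otimes w)=x_j\cdot\phi(f\otimes w)$, it maps $(\sum_jx_j\H)\otimes W$ onto $\sum_jx_j\cdot(\H\otimes W)$. Passing to the quotients gives $W\simeq\overline{\H\otimes W}$.
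\end{proof}

\para{3.2.}{Vanishing of coefficients.} For $\beta\in\Lambda$, set
$$\kappa(\beta)=\sum_j\beta_j\,(\ba_j,\pi(\beta)-\ba_j)\in\Z.$$

\begin{proposition}\label{P:vanish}
If $\kappa(\beta)\neq0$ then $m_\beta=0$.
\end{proposition}

\begin{proof}
Put $\d=\pi(\beta)$. Let $\ell:\Lambda\to\Z$ be the additive map with $\ell(\alpha_j)=(\ba_j,\d-\ba_j)$, so that $\ell(\beta)=\kappa(\beta)$. Let $n$ be a prime. Define an operator $R$ on $(\H^{\otimes n})_\beta$ by
$$R(f\otimes w)=v^{\ell(\gamma)}\,w\otimes f\qquad\text{for } f\in\H_\gamma,\ w\in(\H^{\otimes(n-1)})_{\beta-\gamma}.$$
After $n$ steps each tensor factor has been moved to the back exactly once. Hence $R^n=v^{\kappa(\beta)}\mathrm{Id}$.

We claim that $R$ descends to $V=(\overline{\H^{\otimes n}})_\beta$. Take $f\in\H_\gamma$ and $w\in(\H^{\otimes(n-1)})_{\beta-\gamma-\alpha_j}$. Then $|f|+|w|=\d-\ba_j$, so $\ell(\alpha_j)=(\ba_j,|f|)+(\ba_j,|w|)$. Using (\ref{E:action}) twice, we get
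\begin{align*}
R\big(x_j\cdot(f\otimes w)\big)&=v^{\ell(\gamma)+\ell(\alpha_j)}\,w\otimes x_jf+v^{\ell(\gamma)+(\ba_j,|f|)}\,x_jw\otimes f\\
&=v^{\ell(\gamma)+(\ba_j,|f|)}\;x_j\cdot(w\otimes f),
\end{align*}
which proves the claim.

The determinant $D\in K^\times$ of $R$ on $V$ satisfies $D^n=v^{\kappa(\beta)\dim V}$. For $a\in K^\times$, let $\nu(a)$ be the exponent of the characteristic of $\k$ in the rational number $N_{K/\Q}(a)$. Then $\nu:K^\times\to\Z$ is a homomorphism, and $2\nu(v)=\nu(q)>0$. We obtain
$$n\,\nu(D)=\kappa(\beta)\,\nu(v)\dim V.$$
The integer $\kappa(\beta)\nu(v)$ is nonzero and independent of $n$. So $n$ divides $\dim V$ for every large prime $n$.

By Lemma~\ref{L:coinv}, $\dim V$ is the coefficient of $y^\beta$ in $h^n\cdot h^{-1}$. As $n$ is prime,
$$h^n\equiv\sum_\gamma\dim(\H_\gamma)\,y^{n\gamma}\pmod n.$$
If $n>\max_j\beta_j$, then $n\gamma\leq\beta$ forces $\gamma=0$, and so $\dim V\equiv m_\beta\pmod n$. Thus every large prime divides $m_\beta$, and $m_\beta=0$.
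\end{proof}

\vspace{.1in}

\section{The dimensions of the cuspidal spaces}

\noindent
\textbf{4.1.} \textit{Antidominant coefficients.} Call a finite subset $F\subseteq J$ \textit{orthogonal} if $(\ba_j,\ba_k)=0$ for all distinct $j,k\in F$. Let $\mathcal{O}(\d)$ be the set of orthogonal subsets $F$ with $\sum_{j\in F}\ba_j=\d$.

\begin{proposition}\label{P:anti}
If $\d$ is antidominant, then $M_{Q,\d}(q)=\sum_{F\in\mathcal{O}(\d)}(-1)^{|F|}$.
\end{proposition}

\begin{proof}
We compute each term of (\ref{E:sum}). Let $\pi(\beta)=\d$ and $F=\{j\;|\;\beta_j>0\}$.

Suppose that $F$ is orthogonal. By Lemma~\ref{L:words} the $x_j$ with $j\in F$ commute, and $\dim\H_\gamma=1$ for every $\gamma$ supported in $F$. Setting $y_k=0$ for $k\notin F$ therefore turns $h^{-1}$ into $\prod_{j\in F}(1-y_j)$. So $m_\beta=(-1)^{|F|}$ if $\beta=\sum_{j\in F}\alpha_j$, and $m_\beta=0$ otherwise.

Suppose that $F$ is not orthogonal, and let $j\in F$. If $(\ba_j,\ba_j)>0$, then $(\ba_j,\d-\ba_j)<(\ba_j,\d)\leq0$. If $(\ba_j,\ba_j)\leq0$, then Lemma~\ref{L:words}~ii) gives
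$$(\ba_j,\d-\ba_j)=(\beta_j-1)(\ba_j,\ba_j)+\sum_{k\neq j}\beta_k(\ba_j,\ba_k)\leq0,$$
with strict inequality if $(\ba_j,\ba_k)\neq0$ for some $k\in F\setminus\{j\}$. So all the terms of $\kappa(\beta)$ are nonpositive and at least one is negative. By Proposition~\ref{P:vanish}, $m_\beta=0$.
\end{proof}

\para{4.2.}{Proof of Theorem~\ref{T:main}.} We argue by induction on $\d$. If $\d=\epsilon_i$, take $C_{Q,\d}=t^{g_i}$. If $\d$ is neither in $\Pi_0$ nor antidominant, take $C_{Q,\d}=0$, by Lemma~\ref{L:words}~iii). Let now $\d$ be antidominant. In Proposition~\ref{P:anti} the one-element sets contribute $-c_\d$. Sorting the other sets $F$ by the numbers $n_\e=\#\{j\in F\;|\;\ba_j=\e\}$, we find
\begin{equation}\label{E:rec}
c_\d=-M_{Q,\d}(q)+\sum_{(n_\e)}\ \prod_{0<\e<\d}(-1)^{n_\e}\binom{c_\e}{n_\e}.
\end{equation}
The sum runs over the families $(n_\e)_{0<\e<\d}$ of nonnegative integers such that $\sum n_\e\e=\d$, such that $(\e,\f)=0$ whenever $\e\neq\f$ and $n_\e n_\f\neq0$, and such that $(\e,\e)=0$ whenever $n_\e\geq2$. This finite index set depends neither on $\k$ nor on the orientation. The same is true of the polynomial $M_{Q,\d}$, by Proposition~\ref{P:count}. Replacing $q$ by $t$ and $c_\e$ by $C_{Q,\e}(t)$ on the right of (\ref{E:rec}) gives the required polynomial $C_{Q,\d}$. \qed

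\para{4.3.}{Proof of Theorem~\ref{T:formula}.} We need a standard property of the fundamental set (compare \cite{Kac,Hen}).

\begin{lemma}\label{L:conn}
Let $\d=\e+\f$ have connected support, with $\e,\f$ antidominant and $(\e,\f)=0$. Then $(\d,\d)=0$ and $\e\in\Q\d$.
\end{lemma}

\begin{proof}
Put $S=\supp\d$. We use the following remark twice. If $\mathbf{b}\in\Q_{\geq0}^I$ is nonzero and $\supp\mathbf{b}\subsetneq S$, then $(\mathbf{b},\epsilon_i)<0$ for some $i\in S\setminus\supp\mathbf{b}$. Indeed, as $S$ is connected, some such $i$ is adjacent to $\supp\mathbf{b}$.

Since $\e$ is antidominant and $(\e,\f)=0$, we have $(\e,\epsilon_i)=0$ for all $i\in\supp\f$, and in particular for all $i\in S\setminus\supp\e$. By the remark, $\supp\e=S$. By symmetry $\supp\f=S$. Hence $\e$, $\f$ and $\d$ are orthogonal to every $\epsilon_i$ with $i\in S$, and $(\d,\d)=0$. Finally put $\mathbf{b}=\e-s\d$, where $s=\min_{i\in S}e_i/d_i$. This vector is nonnegative, is orthogonal to the same $\epsilon_i$, and has support strictly inside $S$. By the remark, $\mathbf{b}=0$.
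\end{proof}

For i), in view of \textbf{4.2}, it remains to treat a vector $\d$ with disconnected support. Split the support into two nonempty parts joined by no arrow. Every representation $X$ of dimension $\d$ splits accordingly as $X'\oplus X''$, and the characteristic functions satisfy $1_X=1_{X'}1_{X''}$. So $\H[\d]$ is spanned by products, and $c_\d=0$ by (H2).

Now let $\d\in\mathcal{F}$, and let $F\in\mathcal{O}(\d)$ have at least two elements. For $j\in F$ we have $(\ba_j,\ba_j)=(\ba_j,\d)\leq0$. It follows that $\ba_j$ is antidominant: this is immediate if $\ba_j\in\Pi_0$, and is Lemma~\ref{L:words}~iii) otherwise. Lemma~\ref{L:conn} then applies to $\e=\ba_j$ and $\f=\sum_{k\in F\setminus\{j\}}\ba_k$. It gives $(\d,\d)=0$ and $\ba_j\in\Q\d$.

So if $(\d,\d)<0$, then $\mathcal{O}(\d)$ contains only one-element sets, and Proposition~\ref{P:anti} reads $M_{Q,\d}(q)=-c_\d$. If $\delta$ is as in iii), then $\mathcal{O}(l\delta)$ consists of all the subsets of $\{j\;|\;\ba_j\in\N\delta\}$ of total dimension $l\delta$, and Proposition~\ref{P:anti} reads
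$$\sum_{l\geq0}M_{Q,l\delta}(q)u^l=\prod_{l\geq1}(1-u^l)^{c_{l\delta}}.$$
Both identities hold for all prime powers $q$, which proves ii) and iii). \qed

\para{4.4.}{Proof of Corollary~\ref{C:int}.} If $(\d,\d)\neq0$, then $C^{abs}_{Q,\d}=C_{Q,\d}$ is one of $0$, $t^{g_i}$ and $-M_{Q,\d}$, all of which lie in $\Z[t]$. Let $\delta$ be indivisible with $(\delta,\delta)=0$. If $\delta\notin\mathcal{F}$, then no multiple of $\delta$ lies in $\Pi_0\cup\mathcal{F}$, since an isotropic $\epsilon_i$ belongs to $\mathcal{F}$. In that case all the $C^{abs}_{Q,l\delta}$ vanish. If $\delta\in\mathcal{F}$, write $C^{abs}_{Q,l\delta}=\sum_sb_{s,l}t^s$. By (\ref{E:defabs}) and Theorem~\ref{T:formula}~iii),
$$\prod_{s,l}(1-t^su^l)^{b_{s,l}}=\sum_{l\geq0}M_{Q,l\delta}(t)u^l\in\Z[t][[u]].$$
Suppose that $b_{s,l'}\in\Z$ for all $s$ and all $l'<l$. Dividing by the corresponding factors leaves a series in $\Z[t][[u]]$ whose coefficient of $u^l$ is $-C^{abs}_{Q,l\delta}$. We conclude by induction on $l$. \qed

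\para{4.5.}{Remarks.} i) The value $v=\sqrt q$ enters Sections~2 and~3 in two ways. Lemma~\ref{L:words} uses that $v$ is a real number greater than $1$. Proposition~\ref{P:vanish} uses that some homomorphism $K^\times\to\Z$ is nonzero on $v$, which is why we work over $K$ rather than $\mathbb{C}$. No comparison with a generic parameter is made, so no finite field has to be excluded.

ii) We do not reprove two finer properties of these polynomials. One is the vanishing of $C_{Q,\d}(0)$ for $\d\notin\Pi_0$, which is deduced in \cite{BS} from Hausel's proof of Kac's constant term conjecture. The other is the positivity of $C^{abs}_{Q,\d}$ proved in \cite{DHS}.

\vspace{.1in}

\appendix

\section{Counting all representations}

The following result and the method of proof are due to Kac \cite{Kac} and Hua \cite{Hua}. Theorem~\ref{T:main} needs it only with $\Q[t]$ in place of $\Z[t]$.

\begin{proposition}\label{P:count}
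There is a series $H_Q(t,z)\in\Z[t][[z_i]]_{i\in I}$ with constant term $1$, independent of the orientation, such that the coefficient of $z^\d$ in $H_Q(q,z)$ is the number of isomorphism classes of representations of $Q$ over $\mathbb{F}_q$ of dimension $\d$.
\end{proposition}

\begin{proof}
For partitions $\lambda,\mu$, let $n_r(\lambda)$ be the number of parts of $\lambda$ equal to $r$, and put
$$[\lambda,\mu]=\sum_{r,s}\min(\lambda_r,\mu_s),\qquad a_\lambda(t)=t^{[\lambda,\lambda]}\prod_{r\geq1}\prod_{s=1}^{n_r(\lambda)}(1-t^{-s}).$$
For a monic irreducible $p\in\mathbb{F}_q[T]$ of degree $r$, the modules $V_{p,\lambda}=\bigoplus_s\mathbb{F}_q[T]/(p^{\lambda_s})$ satisfy $|\mathrm{Hom}(V_{p,\lambda},V_{p,\mu})|=q^{r[\lambda,\mu]}$ and $|\mathrm{Aut}(V_{p,\lambda})|=a_\lambda(q^r)$, see \cite[II.1]{Mac}. Let $\varphi_r\in\Q[t]$ count the monic irreducibles $p\neq T$ of degree $r$. By unique factorization,
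\begin{equation}\label{E:zeta}
\prod_{r\geq1}(1-u^r)^{-\varphi_r(t)}=\frac{1-u}{1-tu}.
\end{equation}
Summing over $I$-tuples of partitions, and writing $z^r=(z_i^r)_i$, set
$$P(t,z)=\sum_{(\lambda^i)}\frac{\prod_{(i\to i')\in\Omega}t^{[\lambda^i,\lambda^{i'}]}}{\prod_ia_{\lambda^i}(t)}\prod_iz_i^{|\lambda^i|},\qquad H_Q(t,z)=\prod_{r\geq1}P(t^r,z^r)^{\varphi_r(t)}.$$
These series have coefficients in $\Q(t)$. They do not depend on the orientation, because $[\,,\,]$ is symmetric.

The isomorphism classes of dimension $\d$ are the orbits of $G=\prod_iGL_{d_i}(\mathbb{F}_q)$ on the space $E=\bigoplus_{i\to i'}\mathrm{Hom}(\mathbb{F}_q^{d_i},\mathbb{F}_q^{d_{i'}})$. By Burnside's lemma their number is $\sum_{g}|E^g|/|Z_G(g)|$, where $g$ runs over the conjugacy classes. An element $g$ makes each $\mathbb{F}_q^{d_i}$ an $\mathbb{F}_q[T]$-module $V_i\simeq\bigoplus_{p\neq T}V_{p,\lambda^i(p)}$, and the partitions $\lambda^i(p)$ parametrize the conjugacy classes. Moreover $E^g=\bigoplus_{i\to i'}\mathrm{Hom}_{\mathbb{F}_q[T]}(V_i,V_{i'})$ and $Z_G(g)=\prod_i\mathrm{Aut}_{\mathbb{F}_q[T]}(V_i)$, and both split as products over $p$. The generating series of the numbers of orbits is therefore $\prod_{p\neq T}P(q^{\deg p},z^{\deg p})=H_Q(q,z)$.

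Each coefficient of $H_Q$ is thus a rational function with integer values at all prime powers. Such a function is a polynomial: its polynomial part takes values with bounded denominators, and the remainder tends to $0$, so the remainder vanishes for all large $q$.

For integrality, expand in Laurent series in $t$. Each $a_\lambda$ is a unit of $\Z((t))$, so $P$ has coefficients in $\Z((t))$. By induction on $\d$ we may write $P=\prod_{\d>0}\prod_{s\in\Z}(1-t^sz^\d)^{-b_{s,\d}}$, with integers $b_{s,\d}$ which, for each $\d$, vanish for $s\ll0$. The product converges $t$-adically in each $z$-degree. Applying (\ref{E:zeta}) with $u=t^sz^\d$ gives
$$H_Q(t,z)=\prod_{\d>0}\prod_{s\in\Z}\left(\frac{1-t^sz^\d}{1-t^{s+1}z^\d}\right)^{b_{s,\d}}.$$
So the coefficients of $H_Q$ lie in $\Z((t))\cap\Q[t]=\Z[t]$.
\end{proof}

\begin{thebibliography}{SVdB}

\bibitem[B]{Bor}
R. Borcherds, \emph{Generalized Kac-Moody algebras}, J. Algebra \textbf{115} (1988), 501--512.

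\bibitem[BS]{BS}
T. Bozec, O. Schiffmann, \emph{Counting absolutely cuspidals for quivers}, Math. Z. \textbf{292} (2019), 133--149; arXiv:1710.03036, whose numbering we follow.

\bibitem[DHS]{DHS}
B. Davison, L. Hennecart, S. Schlegel Mejia, \emph{BPS algebras and generalised Kac-Moody algebras from 2-Calabi-Yau categories}, arXiv:2303.12592 (2023).

\bibitem[DL]{DL}
B. Deng, W. Li, \emph{Primitive elements in Ringel-Hall algebras of tame hereditary algebras}, arXiv:2603.08169 (2026).

\bibitem[DX]{DX}
B. Deng, J. Xiao, \emph{A new approach to Kac's theorem on representations of valued quivers}, Math. Z. \textbf{245} (2003), 183--199.

\bibitem[E]{Eti}
P. Etingof, \emph{On Vafa's theorem for tensor categories}, arXiv:math/0207007 (2002).

\bibitem[G]{Green}
J. A. Green, \emph{Hall algebras, hereditary algebras and quantum groups}, Invent. Math. \textbf{120} (1995), 361--377.

\bibitem[He]{Hen}
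L. Hennecart, \emph{Isotropic cuspidal functions in the Hall algebra of a quiver}, Int. Math. Res. Not. (2021); arXiv:1903.04378.

\bibitem[Hu]{Hua}
J. Hua, \emph{Counting representations of quivers over finite fields}, J. Algebra \textbf{226} (2000), 1011--1033.

\bibitem[K1]{Kac}
V. Kac, \emph{Root systems, representations of quivers and invariant theory}, in Invariant theory (Montecatini, 1982), Lecture Notes in Math. \textbf{996}, Springer (1983), 74--108.

\bibitem[K2]{KacBook}
V. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press (1990).

\bibitem[Ka]{Kang}
S.-J. Kang, \emph{Quantum deformations of generalized Kac-Moody algebras and their modules}, J. Algebra \textbf{175} (1995), 1041--1066.

\bibitem[KSZ]{KSZ}
Y. Kashina, Y. Sommerh\"auser, Y. Zhu, \emph{On higher Frobenius-Schur indicators}, Mem. Amer. Math. Soc. \textbf{181} (2006); arXiv:math/0311199.

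\bibitem[KP]{KP}
M. Khalkhali, A. Pourkia, \emph{Hopf cyclic cohomology in braided monoidal categories}, Homology Homotopy Appl. \textbf{12} (2010), 111--155.

\bibitem[L]{Lus}
G. Lusztig, \emph{Introduction to quantum groups}, Progress in Mathematics \textbf{110}, Birkh\"auser (1993).

\bibitem[M]{Mac}
I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press (1995).

\bibitem[S]{Sch}
O. Schiffmann, \emph{Lectures on Hall algebras}, arXiv:math/0611617 (2006).

\bibitem[SVdB]{SVdB}
B. Sevenhant, M. Van den Bergh, \emph{A relation between a conjecture of Kac and the structure of the Hall algebra}, J. Pure Appl. Algebra \textbf{160} (2001), 319--332.

\end{thebibliography}

\end{document}
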